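\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,esint}
\numberwithin{equation}{section}

\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title[Sharp existence conditions with double density]{Sharp existence conditions for the isoperimetric problem with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem in $\R^n$ when volume and perimeter carry two densities $f$ and $h$ which tend to $1$ at infinity and satisfy $h\leq f^\alpha$ there. For every $\alpha>0$, and for $f$ converging either from below or from above, we find the sharp condition on the size of $f-1$ which forces the existence of isoperimetric sets of all volumes. This extends a theorem of Pratelli and Saracco. Their non-summability assumption can be relaxed to the absence of exponential decay. At the critical exponent $\alpha=(n-1)/n$, which their theorem excludes, convergence from below is always enough in the plane, while in higher dimension the threshold is the rate $|x|^{2-n}$. The densities need not be continuous or symmetric.
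\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, and let $f:\R^n\to(0,\infty)$ and $h:\R^n\times\S^{n-1}\to(0,\infty)$ be l.s.c. and locally summable. The volume and the perimeter of a set $E\subseteq\R^n$ with respect to the \emph{double density} $(f,h)$ are
\begin{align*}
|E|_f=\int_E f\,dx\,, && P_h(E)=\int_{\partial^*E}h(x,\nu_E(x))\,d\H^{n-1}(x)\,,
\end{align*}
see~\cite{AFP} for the notation. A set is \emph{isoperimetric} of volume $V$ if it attains
\[
\J(V)=\inf\big\{P_h(E):\,|E|_f=V\big\}\,.
\]
Throughout the paper $f$ and $h$ tend to $1$ as $|x|\to\infty$, uniformly in $\nu$. As in~\cite{PS}, we take $P_h$ to be lower semicontinuous in $L^1_{\rm loc}$. This holds if $h$ does not depend on $\nu$, or more generally if its one-homogeneous extension is convex in $\nu$, and we use it only through Lemma~\ref{lem:PS}. We say that $f$ \emph{converges from below} (\emph{from above}) if $f\leq 1$ ($f\geq 1$) outside a ball, and we set
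\begin{align*}
p=\frac{n-1}n\,, && h^+(x)=\sup_\nu h(x,\nu)\,, && \tilde f=|f-1|\,, && \tilde h=|h^+-1|\,.
\end{align*}

Isoperimetric sets may fail to exist, because minimising sequences can lose volume at infinity. For a single density $h=f$, Morgan and Pratelli~\cite{MP} gave several conditions for existence, and De Philippis, Franzina and Pratelli~\cite{DFP} then proved that convergence from below suffices. For two densities, Pratelli and Saracco~\cite[Theorem~A]{PS} obtained existence for all volumes if, outside a ball, one of the following holds:
\begin{gather}
f,\,h^+\leq 1\,,\qquad \tilde f\leq C\tilde h\ \text{ with } C<\tfrac n{n-1}\,;\label{PSbelow}\\
f,\,h^+\geq 1\,,\qquad \tilde f\geq C\tilde h\ \text{ with } C>\tfrac n{n-1}\,,\qquad \int^\infty\Big(\fint_{\partial B_t}\tilde h\Big)\,dt=\infty\,.\label{PSabove}
\end{gather}
They also showed, by an example with exponential decay, that the last requirement in~\eqref{PSabove} cannot simply be dropped. Later work has dealt with regularity~\cite{PS2,BCM} and with clusters~\cite{Sc}, but we know of no improvement of this existence theorem.

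Both conditions imply that $h^+\leq f^\alpha$ near infinity, with some $\alpha>p$ in the first case and some $\alpha<p$ in the second. Our main result treats all the exponents. The critical one, $\alpha=p$, is governed by the quantity
\[
\mu(R)=\frac 1{R^2}\int_{B_R}\tilde f\,dx\,.
\]

\begin{main}[Existence for the whole range of exponents]\label{A}
Let $(f,h)$ be a double density such that $h^+\leq f^\alpha$ outside a ball, for some $\alpha>0$. Isoperimetric sets of every volume exist if $f$ converges from below and one of the following holds:
\begin{itemize}
\item[(i)] $\alpha>p$;
\item[(ii)] $\alpha=p$ and $\liminf_{R\to\infty}\mu(R)=0$, which is automatic if $n=2$;
\item[(iii)] $\alpha<p$ and $\int_{\R^n}\tilde f\,e^{\lambda|x|}\,dx<\infty$ for every $\lambda>0$.
\end{itemize}
The same is true if $f$ converges from above and one of the following holds:
\begin{itemize}
\item[(iv)] $\alpha<p$ and $\int_{\R^n}\tilde f\,e^{\lambda|x|}\,dx=\infty$ for every $\lambda>0$;
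\item[(v)] $\alpha=p$ and $\limsup_{R\to\infty}\mu(R)=\infty$.
\end{itemize}
\end{main}

Case~(i) is a restatement of~\eqref{PSbelow}. Case~(iv) contains~\eqref{PSabove}, and it allows every power decay, as well as rates like $e^{-|x|/\log|x|}$. The other three cases have no counterpart in~\cite{PS}. When $h=f^p$, the functionals are the volume and the perimeter of the conformal metric $f^{2/n}|dx|^2$. Thus, by~(ii), \emph{a conformal metric on the plane whose factor converges from below has isoperimetric sets of every area}. Existence results for asymptotically Euclidean metrics, such as those in~\cite{MN,CCE,AFNP}, rely on assumptions on the curvature or on the mass, and none is made here.

The method also applies when the assumptions hold only in part of the space or only on average, and when $f-1$ changes sign. Define
\begin{align*}
w=f^p-h^+\,, && g=p(f-1)-(h-1)\,, && d=|f-1|+|h-1|\,,
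\end{align*}
and call $\bar g(t)$ and $\bar d(t)$ the averages of $g$ and $d$ over $\partial B_t\times\S^{n-1}$. Let $\Gamma(x)=|x|^{2-n}$ if $n\geq 3$, and $\Gamma(x)=\log|x|$ if $n=2$.

\begin{main}[Local and averaged conditions]\label{B}
A double density has isoperimetric sets of every volume in each of the following cases:
\begin{itemize}
\item[(i)] there are balls $B_{L_j}(x_j)$ and numbers $0<\kappa_j\leq 1$, with $\kappa_jL_j^2\to\infty$, such that $f\leq 1$ and $w\geq\kappa_j\tilde f$ in $B_{L_j}(x_j)$;
\item[(ii)] for all large $R$, one has $w\geq 0$ outside $B_R$ and $\int_{\R^n\setminus B_R}w\,\Gamma\,dx=\infty$;
\item[(iii)] $\bar g(t)\geq\kappa\,\bar d(t)$ for some $\kappa>0$ and all large $t$, and $\int^\infty\bar d(t)\,e^{\lambda t}\,dt=\infty$ for every $\lambda>0$.
\end{itemize}
\end{main}

The first case strengthens also the theorem of~\cite{DFP}: for a single density, it is enough that $f\leq 1$ on arbitrarily large balls, for instance on an open cone. The third involves the mean of $h$ over the directions in place of its supremum.

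Our last result shows that the thresholds in Theorem~\ref{A} are the right ones.

\begin{main}[Sharpness]\label{C}
Let $b$ be a $C^1$ function tending to $0$ at infinity. In each of the following cases there is a double density, with $f=1+b(|x|)$ and $h=f^\alpha$ outside a ball, which has no isoperimetric set of some volume:
\begin{itemize}
\item[(i)] $0<\alpha<p$, $b<0$, and $b'/b$ is bounded;
\item[(ii)] $\alpha>0$, $b>0$, and $\limsup_{t\to\infty}b'/b<0$;
\item[(iii)] $\alpha>p$, $b>0$, and $b'/b\to 0$;
\item[(iv)] $\alpha=p$, $n\geq 3$, and $b(t)=\gamma t^{2-n}+t^{3/2-n}$, with any $\gamma\in\R$;
\item[(v)] $\alpha=p$, $n=2$, and $b(t)=\sum_{j\geq 1}2^{-j}t^{-\gamma_j}$, with any $\gamma_j\in(0,1)$.
\end{itemize}
\end{main}

In particular, if $\alpha\neq p$ and $b'/b$ has a limit in $[-\infty,0]$, then the conditions of Theorem~\ref{A} are necessary and sufficient for the behaviour at infinity to force existence. In~(iv) one has $\mu(R)\to n\omega_n|\gamma|/2$, and $f$ converges from below or from above according to the sign of $\gamma$. So neither $0$ in Theorem~\ref{A}(ii) nor $\infty$ in Theorem~\ref{A}(v) can be replaced by a positive constant. In the plane the condition of Theorem~\ref{A}(v) is never met, and indeed the functions in~(v) can decay arbitrarily slowly. Sharpness refers to conditions on the size of $\tilde f$: we do not claim that they are necessary for every individual density.

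We follow~\cite{MP,DFP,PS} in reducing existence to the search for a distant set of given volume whose perimeter is at most the Euclidean one. In~\cite{DFP,PS} this set is a ball of fixed radius, deformed to correct its volume, and the errors of the deformation are absorbed thanks to the strict inequalities on $C$. We consider instead, for every centre $x$, the ball which already has the right volume. Its second moment is, up to a factor, the squared \emph{distance to the measure} $f\,dx$ introduced by Chazal, Cohen-Steiner and M\'erigot~\cite{CCM} in geometric inference. We compute the Laplacian of this function exactly, and we show that it satisfies a differential inequality if all the distant balls have too much perimeter. Theorems~\ref{A} and~\ref{B} then follow from arguments of Liouville type.

Section~\ref{sec:prelim} contains the reduction and the properties of the balls of fixed volume. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:exist}, and Theorem~\ref{C} in Section~\ref{sec:counter}.

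\section{Preliminary properties}\label{sec:prelim}

We write $|E|$ and $P(E)$ for the Euclidean volume and perimeter, $\omega_n=|B_1|$, and $I(m)=n\omega_n^{1/n}m^p$ for the Euclidean isoperimetric profile.

\subsection{Good volumes}

\begin{defin}
A number $m>0$ is a \emph{good volume} if for every $R$ there is a set $F\subseteq\R^n\setminus B_R$ with $|F|_f=m$ and $P_h(F)\leq I(m)$.
\end{defin}

In the language of~\cite{MP,PS}, such a set has mean density at most $1$. The first claim below is~\cite[Lemmas~2.2 and~2.3]{PS}, and the second is the way it is used there.

\begin{lem}\label{lem:PS}
If a minimising sequence for $\J(V)$ converges in $L^1_{\rm loc}$ to $E$, then $\J(V)=P_h(E)+I(V-|E|_f)$, and $E$ is bounded if $|E|_f<V$. Consequently, if every volume is good, there are isoperimetric sets of every volume.
\end{lem}

Indeed, if $|E|_f<V$, one adds to $E$ a distant set $F$ corresponding to $m=V-|E|_f$. For the counterexamples we need a converse.

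\begin{lem}\label{lem:converse}
Assume that $h$ does not depend on $\nu$ and that $m$ is not good. Then $f$ and $h$ can be changed in a ball so that there is no isoperimetric set of volume $m$.
\end{lem}
\begin{proof}
Take $R$ such that $|B_R|\geq m$, that $1/2\leq f,h\leq 2$ outside $B_R$, and that $P_h(F)>I(m)$ whenever $F\subseteq\R^n\setminus B_R$ and $|F|_f=m$. In the open ball $B_R$ redefine $f=2$ and $h=\Lambda$, with $\Lambda\geq 2$ to be chosen. The new densities are l.s.c., and balls escaping to infinity show that $\J(m)\leq I(m)$.

Let $E$ have volume $m$ and finite perimeter, and let $E^-=E\cap B_R$. Since $|E^-|\leq|B_R|/2$, the trace and relative isoperimetric inequalities give $P(E^-)\leq C_nP(E;B_R)$. Moreover,
\[
P_h(E\setminus B_R)\leq P_h(E)-\Lambda P(E;B_R)+2P(E^-)\,.
\]
A sufficiently distant ball $B$ with $|B|=5|E^-|$ satisfies $|B\setminus E|_f\geq 2|E^-|=|E^-|_f$. Hence there is a ball $B'\subseteq B$, empty if $|E^-|=0$, such that $F=(E\setminus B_R)\cup B'$ has volume $m$. Since $P_h(B')\leq 10P(E^-)$, for $\Lambda\geq 12C_n$ we get $P_h(E)\geq P_h(F)>I(m)\geq\J(m)$.
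\end{proof}

\subsection{Balls of fixed volume}\label{sec:balls}

In this subsection $f$ is any Borel function with $|f-1|\leq\eps$ on $\R^n$, where $\eps$ is small depending on $n$. Here and in Section~\ref{sec:exist}, the positive constants $c$ and $C$ depend only on $n$.

For $x\in\R^n$, let $B^x=B_{r(x)}(x)$ be the ball with $|B^x|_f=\omega_n$, so that $|r-1|\leq C\eps$. For a function $k$ on $\R^n\times\S^{n-1}$ and a polynomial $\Phi=\Phi(z)$ we write
\begin{align*}
\langle k\rangle(x)=\fint_{\S^{n-1}}k\big(x+r(x)\nu,\nu\big)\,d\nu\,, && M_\Phi(x)=\frac 1{n\omega_n}\int_{B^x}\Phi(y-x)f(y)\,dy\,.
\end{align*}
We shall use the following functions of $x$:
\begin{gather*}
s=\langle f\rangle\,,\qquad Q=\langle(f-s)^2\rangle\,,\qquad D=r^ns-1\,,\qquad U=\frac 12\Big(\frac 1{n+2}-M_{|z|^2}\Big)\,,\\
a(x)=\int_{B_2(x)}\tilde f\,dy\,,\qquad \Omega(x)=\min_{t\in\R}\|f-t\|_{L^2(B_2(x))}\,.
\end{gather*}

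\begin{lem}\label{lem:diff}
The function $r$ is $2\eps$-Lipschitz, each $M_\Phi$ is Lipschitz, and almost everywhere
\begin{align}\label{grad}
\nabla r=-\frac{\langle\nu f\rangle}s\,, && \nabla M_\Phi=r^{n-1}\big\langle\Phi(r\nu)(\nu+\nabla r(x))f\big\rangle-M_{\nabla\Phi}\,.
\end{align}
In particular, $|\nabla r|\leq 2\langle\tilde f\rangle$ and $|\nabla r|^2\leq CQ$. Moreover, for every Borel function $k\geq 0$,
\begin{equation}\label{cov}
(1-2\eps)\int_{\R^n}\langle k\rangle\,dx\leq\int_{\R^n}\fint_{\S^{n-1}}k(y,\nu)\,d\nu\,dy\leq(1+2\eps)\int_{\R^n}\langle k\rangle\,dx\,.
\end{equation}
\end{lem}
\begin{proof}
If $f$ is smooth, so is $r$, by the implicit function theorem. When $x$ moves with velocity $e$, the sphere $\partial B^x$ moves with normal velocity $e\cdot(\nu+\nabla r)$, which gives the second formula in~\eqref{grad}. The first is the case $\Phi=1$, since $M_1=1/n$. It implies $|\nabla r|\leq 2\langle\tilde f\rangle\leq 2\eps$.

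In general, let $f_j$ be mollifications of $f$. The corresponding radii $r_j$ and moments converge locally uniformly, so $r$ is $2\eps$-Lipschitz. For each $\nu$, the map $x\mapsto x+r(x)\nu$ is then a bi-Lipschitz bijection of $\R^n$ with Jacobian $1+\nu\cdot\nabla r$, and~\eqref{cov} follows. The same holds for $r_j$. Comparing $f_j$ and $f$ with a continuous function close to $f$ in $L^1_{\rm loc}$, we deduce that $f_j(x+r_j(x)\nu)\to f(x+r(x)\nu)$ in $L^1_{\rm loc}(\R^n\times\S^{n-1})$. Hence the right-hand sides in~\eqref{grad} converge boundedly and in $L^1_{\rm loc}$, and both formulas pass to the limit.
\end{proof}

\begin{lem}\label{lem:U}
The function $U$ is of class $C^{1,1}$, with $\nabla U=M_z$ and
\begin{equation}\label{lap}
\Delta U=r^ns\,\big(1-|\nabla r|^2\big)-1=D-(1+D)|\nabla r|^2\qquad\text{a.e.}
\end{equation}
Moreover,
\begin{equation}\label{sand}
\int_{B_r}(r^2-|z|^2)\big(f(x+z)-1\big)\,dz\leq 2n\omega_nU(x)\leq\int_{B_1}(1-|z|^2)\big(f(x+z)-1\big)\,dz\,,
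\end{equation}
and in particular $|U|\leq Ca\leq C\eps$.
\end{lem}
\begin{proof}
For $\Phi=|z|^2$ the boundary term in~\eqref{grad} vanishes, so $\nabla U=M_z$. Applying~\eqref{grad} again, we get $\Delta U=r^n(s+\langle\nu f\rangle\cdot\nabla r)-1$, which is~\eqref{lap}. Since $|B^x|_f=|B_1|$, for every $t$ we have
\[
2n\omega_nU(x)=\int_{B_r}(t^2-|z|^2)f(x+z)\,dz-\int_{B_1}(t^2-|z|^2)\,dz\,.
\]
Each integral can only increase if its domain is replaced by $B_t$. The choices $t=r$ and $t=1$ then give~\eqref{sand}.
\end{proof}

At the critical exponent the term $|\nabla r|^2$ in~\eqref{lap} is not negligible, and it has the wrong sign. The concavity of $t\mapsto t^p$ will provide a gain of $Q/(2n)$, whereas pointwise $|\nabla r|^2$ can be as large as about $Q/n$. The next lemma recovers the missing factor after integration.

\begin{lem}\label{lem:key}
For every Lipschitz function $\psi$ with compact support,
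\begin{equation}\label{key}
\int\psi^2|\nabla r|^2\leq\frac 9{10}\int\psi^2\,\frac Q{2n}+C\int\psi^2|\nabla U|^2+C\int\Omega^2|\nabla\psi|^2\,.
\end{equation}
\end{lem}
\begin{proof}
Expand $\nu\mapsto f(x+r(x)\nu)$ in spherical harmonics, and let $Q_l(x)$ be the mean square of the component of degree $l$, so that $Q=\sum_{l\geq 1}Q_l$. Denoting by $\|\cdot\|$ the norm of $L^2(\R^n)$, set
\begin{gather*}
q_l=\int\psi^2Q_l\,,\qquad q=\int\psi^2Q\,,\\
\E=\eps\sqrt q+\|\psi\nabla U\|+\|\Omega\nabla\psi\|\,,\qquad \RR=\E(\sqrt q+\E)\,.
\end{gather*}
It is enough to prove that
\begin{equation}\label{94}
q\geq\frac 94\,q_1-C\RR\,.
\end{equation}
Indeed, $|\nabla r|^2=Q_1/(ns^2)$ by~\eqref{grad}, so~\eqref{94} gives $\int\psi^2|\nabla r|^2\leq\frac 89\,\frac q{2n}+C\RR$. Since $8/9<9/10$, Young's inequality yields~\eqref{key} for small $\eps$.

We write $X\approx Y$ if $\|X-Y\|\leq C\E$. In the scalar product of two functions with norm at most $C(\sqrt q+\E)$, replacing a factor by an equivalent one produces an error $O(\RR)$. Let $\Phi$ be a fixed homogeneous harmonic polynomial of degree at least $2$. Both $\Phi(\nu)$ and $\Phi(\nu)\nu$ have mean zero on the sphere, hence $|M_\Phi|\leq C\Omega$ and $|\langle\Phi(\nu)f\rangle|+|\langle\Phi(\nu)\nu f\rangle|\leq C\sqrt Q$. Since $|r-1|+|\nabla r|\leq C\eps$, formula~\eqref{grad} gives
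\begin{equation}\label{approx}
\nabla(\psi M_\Phi)\approx\psi\,\langle\Phi(\nu)\nu f\rangle-\psi M_{\nabla\Phi}\,.
\end{equation}

\step{1}{The harmonics of degree three, and the case $n\geq 3$.}
Let $v_k=\langle\nu_kf\rangle$ and $T_{ijk}=\langle\nu_i\nu_j\nu_kf\rangle$. We sum over repeated indices, so that $T_{iik}=v_k$. Let $N_{ij}=\psi M_\Phi$ with $\Phi=z_iz_j-\delta_{ij}|z|^2/n$. As $\nabla\Phi$ is linear, $|M_{\nabla\Phi}|\leq C|\nabla U|$, and~\eqref{approx} becomes
\[
\partial_kN_{ij}\approx\psi\big(T_{ijk}-\delta_{ij}v_k/n\big)\,.
\]
As in the proof of Korn's inequality, two integrations by parts give $\int\partial_kN_{ij}\,\partial_jN_{ik}=\int\partial_jN_{ij}\,\partial_kN_{ik}$. Therefore
\[
\int\psi^2\Big(|T|^2-\frac 2n|v|^2+\frac 1{n^2}|v|^2\Big)=\Big(1-\frac 1n\Big)^2\int\psi^2|v|^2+O(\RR)\,,
\]
that is, $\int\psi^2|T|^2=\int\psi^2|v|^2+O(\RR)$. The Funk--Hecke formula for the kernels $\nu\cdot\nu'$ and $(\nu\cdot\nu')^3$ gives
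\begin{align*}
|v|^2=\frac{Q_1}n\,, && |T|^2=\frac{3\,Q_1}{n(n+2)}+\frac{6\,Q_3}{n(n+2)(n+4)}\,.
\end{align*}
Consequently,
\begin{equation}\label{q3}
q_3=\frac{(n-1)(n+4)}6\,q_1+O(\RR)\,.
\end{equation}
If $n\geq 3$ the coefficient is at least $7/3$, and~\eqref{94} follows.

\step{2}{The case $n=2$.}
Now the coefficient in~\eqref{q3} is $1$, and more harmonics are needed. Identify $\R^2$ with $\mathbb C$, let $\partial=(\partial_1-i\partial_2)/2$ and $\bar\partial=(\partial_1+i\partial_2)/2$, and set $N_l=2\psi M_{\bar z^l}$ and $F_l=\psi\langle\bar\nu^lf\rangle$. Then $q_l=2\|F_l\|^2$, and~\eqref{approx} reads
\begin{align*}
\partial N_l\approx F_{l+1}\,, && \bar\partial N_l\approx F_{l-1}-lN_{l-1}\,, && l=2,3,4\,.
\end{align*}
Since $\|\partial N_l\|=\|\bar\partial N_l\|$, we get $\|F_{l-1}-lN_{l-1}\|=\|F_{l+1}\|+O(\E)$. In particular,
\begin{align*}
3\|N_2\|\leq\|F_2\|+\|F_4\|+C\E\,, && \|N_3\|\leq C(\sqrt q+\E)\,.
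\end{align*}
From $\int\partial N_2\,\overline{N_3}=-\int N_2\,\overline{\bar\partial N_3}$ and $\|\bar\partial N_3\|=\|F_4\|+O(\E)$ we deduce
\[
\Big|\int F_3\overline{N_3}\Big|\leq\|N_2\|\,\|F_4\|+C\RR\leq\frac 12\big(\|F_2\|^2+\|F_4\|^2\big)+C\RR\,.
\]
It follows that
\[
\|F_5\|^2\geq\|F_3-4N_3\|^2-C\RR\geq\|F_3\|^2-4\big(\|F_2\|^2+\|F_4\|^2\big)-C\RR\,.
\]
Thus $q_2+q_4+q_5\geq q_3/4-C\RR$, which together with~\eqref{q3} gives~\eqref{94}.
\end{proof}

\section{Existence of isoperimetric sets}\label{sec:exist}

Our two existence theorems rest on the following propositions.

\begin{prop}\label{prop:below}
Under the assumptions of Theorem~\ref{A}(ii), of Theorem~\ref{A}(iii), or of Theorem~\ref{B}(i), every volume is good.
\end{prop}

\begin{prop}\label{prop:above}
Under the assumptions of Theorem~\ref{A}(v), of Theorem~\ref{B}(ii), or of Theorem~\ref{B}(iii), every volume is good.
\end{prop}

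\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
By Lemma~\ref{lem:PS} it suffices to know that every volume is good, and only two cases are not listed in the propositions. In Theorem~\ref{A}(i), near infinity we have $w\geq f^p-f^\alpha\geq(\alpha-p)\tilde f/2$, so the assumption of Theorem~\ref{B}(i) holds. In Theorem~\ref{A}(iv), the pair $(f,f^\alpha)$ satisfies $g\geq(p-\alpha)\tilde f$ and $\tilde f\leq d\leq 2\tilde f$ near infinity, so it meets the assumption of Theorem~\ref{B}(iii). Every volume is then good for $(f,f^\alpha)$, and hence for $(f,h)$.
\end{proof}

We prove both propositions by contradiction, starting from a volume which is not good. All the assumptions are invariant under dilations, so we can take this volume to be $\omega_n$. Fix $\eps>0$ small, depending only on $n$ and, in the case of Theorem~\ref{B}(iii), on $\kappa$. Choose $R_0\geq 1$ large and redefine $f=h=1$ in $B_{R_0}$; semicontinuity plays no further role. Then $|f-1|\leq\eps$ and $|h-1|\leq\eps$ everywhere, the inequalities which were assumed near infinity hold everywhere, and
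\begin{equation}\label{bad}
\frac{P_h(B^x)}{n\omega_n}=r^{n-1}\langle h\rangle>1\qquad\text{for }|x|>R_0+2\,.
\end{equation}
These assumptions are in force for the rest of the section.

\subsection{A differential inequality}

Let $\A$ be the set of points $x$ such that $|x|>R_0+2$ and $w\geq 0$ in $B_2(x)$.

\begin{lem}\label{lem:ineq}
In $\A$ one has
\begin{equation}\label{Dpos}
D>(1-C\eps)\frac Q{2n}+\langle w\rangle\geq 0\,.
\end{equation}
Moreover, there are constants $K>0$ and $\delta\in(0,1)$, depending only on $n$, such that $u=U+KU^2$ satisfies
\begin{equation}\label{main}
\frac 1{40}\int\psi^2D\leq\int u\,\Delta(\psi^2)+C\eps\int_{Z(\psi)}a\,|\nabla\psi|^2
\end{equation}
for every Lipschitz function $\psi\geq 0$ with compact support in $\A$ and with $\psi^2\in C^{1,1}$. Here
\[
Z(\psi)=\Big\{x:\ |\nabla\psi(x)|>\delta\inf_{B_4(x)}\psi\Big\}\,.
\]
\end{lem}
\begin{proof}
Since $1-p=1/n$, Taylor's formula at $s$ gives $\langle f^p\rangle\leq s^p-(1-C\eps)\,pQ/(2n)$. Moreover, $r^{n-1}s^p=(1+D)^p\leq 1+pD$. So in $\A$, by~\eqref{bad},
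\[
1<r^{n-1}\big(\langle f^p\rangle-\langle w\rangle\big)\leq 1+pD-(1-C\eps)\Big(\frac{pQ}{2n}+\langle w\rangle\Big)\,,
\]
and~\eqref{Dpos} follows because $p<1$. In particular, $|\nabla r|^2+Q+D^2\leq CD$ a.e. in $\A$.

Let $2K$ be the constant $C$ of~\eqref{key}. By~\eqref{lap}, a.e. in $\A$ we have
\[
\Delta u=(1+2KU)\Delta U+2K|\nabla U|^2\geq(1-C\eps)D-|\nabla r|^2+2K|\nabla U|^2\,.
\]
We multiply by $\psi^2$, integrate, and use~\eqref{key} and~\eqref{Dpos}. For small $\eps$ we obtain
\begin{equation}\label{main0}
\frac 1{20}\int\psi^2D\leq\int u\,\Delta(\psi^2)+C\int\Omega^2|\nabla\psi|^2\,.
\end{equation}

On $Z(\psi)$ we simply use $\Omega^2\leq\eps a$. If instead $x\notin Z(\psi)$ and $\nabla\psi(x)\neq 0$, then $\psi>0$ in $B_4(x)$, so $B_4(x)\subseteq\A$. Let $t$ be the mean of $r^{-n}$ in $B_4(x)$. By~\eqref{cov}, the equality $s=r^{-n}(1+D)$ and the Poincar\'e inequality,
\[
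\begin{split}
\Omega(x)^2&\leq 2\int_{B_4(x)}\langle(f-t)^2\rangle=2\int_{B_4(x)}\big(Q+(s-t)^2\big)\\
&\leq C\int_{B_4(x)}\big(Q+D^2+|\nabla r|^2\big)\leq C\int_{B_4(x)}D\,.
\end{split}
\]
Hence $\Omega(x)^2|\nabla\psi(x)|^2\leq C\delta^2\int_{B_4(x)}\psi^2D$. By Fubini's theorem, the complement of $Z(\psi)$ contributes at most $C\delta^2\int\psi^2D$ to the last term of~\eqref{main0}. For small $\delta$ this is absorbed on the left.
\end{proof}

Notice that $|u|\leq Ca$, and that $a\to 0$ at infinity. This allows some test functions without compact support.

\begin{lem}\label{lem:cut}
Assume that $w\geq 0$ everywhere. Let $\psi\geq 0$ be a locally Lipschitz function vanishing in $B_{R_0+3}$, with $\psi^2\in C^{1,1}_{\rm loc}$, $\Delta(\psi^2)\in L^1(\R^n)$, and $Z(\psi)$ bounded. Then~\eqref{main} holds, provided that for large $|x|$ the function $\psi$ is smooth and one of the following is true:
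\begin{itemize}
\item[(a)] $|\nabla^k\psi|=O(|x|^{1-n/2-k})$ for $k=0,1,2$;
\item[(b)] $|\nabla^k\psi|=O(|x|^{-k})$ for $k=0,1,2$, and $\liminf_{R\to\infty}\mu(R)=0$;
\item[(c)] $n=2$ and $\psi^2$ is an increasing affine function of $\log|x|$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\chi\geq 0$ be smooth, with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Put $t(x)=|x|$ in cases~(a) and~(b), and $t(x)=\log|x|$ in case~(c). We apply~\eqref{main} to $\psi_T=\psi\,\chi(t/T)$ and let $T\to\infty$. It is enough to check that
\[
\int_{\{T<t<3T\}}a\,\big(|\Delta(\psi_T^2)|+|\nabla\psi_T|^2\big)\,dx
\]
tends to $0$ along a sequence. The term in parentheses is $O(T^{-n})$, $O(T^{-2})$ and $O(T^{-1}|x|^{-2})$ in the three cases. So the integral is $O(\sup_{\{t>T\}}a)$ in cases~(a) and~(c), and $O(\mu(4T))$ in case~(b).
\end{proof}

\subsection{The case of densities converging from below}

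In this case~\eqref{bad} forces a Harnack inequality for $r-1$.

\begin{lem}\label{lem:harnack}
Let $|x|>R_0+10$ and $0<\alpha\leq p$, and assume that $f\leq 1$ and $h^+\leq f^\alpha$ in $B_{10}(x)$. Then, in $B_8(x)$,
\begin{align}\label{harnack}
0<r-1\leq Ca\,, && |\nabla\log(r-1)|\leq 2n/\alpha\quad\text{a.e.}
\end{align}
If $\alpha=p$, then also $a(x)\leq C(r(x)-1)$ and $u(x)\leq-c\,a(x)$.
\end{lem}
\begin{proof}
Since $f^\alpha\leq 1-\alpha\tilde f$, in $B_8(x)$ inequality~\eqref{bad} gives $r^{n-1}(1-\alpha\langle\tilde f\rangle)>1$. Thus $r>1$ and $\alpha\langle\tilde f\rangle<1-r^{1-n}\leq n(r-1)$. Now~\eqref{harnack} follows from $|\nabla r|\leq 2\langle\tilde f\rangle$ and from
\begin{equation}\label{vol}
\int_{B^y}\tilde f=\omega_n\big(r(y)^n-1\big)\qquad\text{for }y\in B_8(x)\,.
\end{equation}

Let $\alpha=p$. Covering $B_2(x)$ by a bounded number of balls $B^y$ with $y\in B_2(x)$, we get $a(x)\leq C(r(x)-1)$ from~\eqref{harnack} and~\eqref{vol}. In $B_3(x)\subseteq\A$ we have $D>0$, so by~\eqref{lap} and~\eqref{harnack}
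\[
\Delta U\geq-2|\nabla r|^2\geq-C\eps\,a(x)\qquad\text{a.e. in }B_3(x)\,.
\]
The mean value inequality and the upper bound in~\eqref{sand} then give
\[
U(x)\leq\fint_{B_3(x)}U+C\eps\,a(x)\leq-c\,a(x)+C\eps\,a(x)\,.
\]
Since $u=U(1+KU)$ and $\eps$ is small, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
We reach a contradiction in each of the three cases.

\step{1}{The case of Theorem~\ref{A}(iii).}
Let $\lambda=2n/\alpha$. Integrating~\eqref{harnack} along rays, we see that $(r-1)e^{\lambda|x|}$, and hence $a\,e^{\lambda|x|}$, is bounded away from $0$ for $|x|\geq R_0+11$. By Fubini's theorem $\int\tilde f\,e^{\lambda|x|}=\infty$, against the assumption.

\step{2}{The case of Theorem~\ref{B}(i).}
The ball $B_{L_j}(x_j)$ contains a ball of radius $L_j/4$ at distance at least $L_j/2$ from the origin, and $L_j\to\infty$. So we may assume that $B_{L_j}(x_j)$ does not meet $B_{R_0}$. Let $L=L_j-11$ and $\psi=(1-|x-x_j|^2/L^2)_+$. By Lemma~\ref{lem:harnack}, the functions $-u$, $a$ and $r-1$ are positive and comparable on the support of $\psi$. Where $\psi>0$,
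\[
\Delta(\psi^2)-|\nabla\psi|^2=\frac{4-4(n+1)\psi}{L^2}\geq-\frac{(n+1)^2}{L^2}\,\psi^2\,.
\]
For small $\eps$ the term $\int u|\nabla\psi|^2$ absorbs the last term of~\eqref{main}, and we are left with
\[
\int\psi^2D\leq\frac C{L^2}\int\psi^2(r-1)\,.
\]
On the other hand, by~\eqref{Dpos}, on the support of $\psi$ we have
\[
0<r-1\leq r^n-1=D+r^n\langle\tilde f\rangle\leq D+\frac{2\langle w\rangle}{\kappa_j}\leq\frac{3D}{\kappa_j}\,.
\]
Therefore $\kappa_j(L_j-11)^2\leq C$, which is false for large $j$.

\step{3}{The case of Theorem~\ref{A}(ii).}
Set $L=\delta^{-2}+5$, and take $R>R_0+11$ so large that $(R/(R+L))^{n-1}\geq 1/2$. Consider the harmonic function $\tau(x)=\int_R^{|x|}(R/t)^{n-1}\,dt$, and define
\[
\psi=\begin{cases}0&\text{where }\tau\leq 0\,,\\ \tau&\text{where }0\leq\tau\leq 1\,,\\ \sqrt{2\tau-1}&\text{where }\tau\geq 1\,.\end{cases}
\]
Then $\psi^2\in C^{1,1}$, and $\Delta(\psi^2)$ equals $2|\nabla\tau|^2$ in $\{0<\tau<1\}$ and vanishes elsewhere. In particular, $\Delta(\psi^2)\geq 1/2$ in $B_{R+1}\setminus B_R$. Moreover $|\nabla\psi|\leq 1$ everywhere, and $\psi\geq 1/\delta$ for $|x|\geq R+L-4$, so $Z(\psi)\subseteq B_{R+L}\setminus B_R$.

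Lemma~\ref{lem:cut} applies, in case~(b) if $n\geq 3$ and in case~(c) if $n=2$. Together with Lemma~\ref{lem:harnack}, it gives
\[
0\leq-c\int_{B_{R+1}\setminus B_R}(r-1)+C\eps\int_{B_{R+L}\setminus B_R}(r-1)\,.
\]
The first integral is positive. Since $L$ depends only on $n$, by~\eqref{harnack} the second is at most $C$ times the first. For small $\eps$ this is a contradiction.
\end{proof}

\subsection{The case of densities converging from above or oscillating}

\begin{proof}[Proof of Proposition~\ref{prop:above}]
Let $R=R_0+3$, and fix a smooth function $0\leq\eta\leq 1$ which vanishes in $B_R$ and equals $1$ outside $B_{R+1}$. We denote by $C_0$ constants which may depend also on $R$, but not on the parameters $t$ and $\sigma$ below.

\step{1}{The case of Theorem~\ref{A}(v).}
Here necessarily $n\geq 3$. For large $t$ let $\psi=\eta\,(1+|x|^2/t^2)^{(2-n)/4}$. Outside $B_{R+1}$ we have $|\nabla\log\psi|\leq n/t$ and
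\[
\Delta(\psi^2)=-\frac{n(n-2)}{t^2}\Big(1+\frac{|x|^2}{t^2}\Big)^{-\frac{n+2}2}\,.
\]
Thus $Z(\psi)\subseteq B_{R+5}$ for large $t$, and Lemma~\ref{lem:cut}(a) applies. Since $f\geq 1$, the lower bound in~\eqref{sand} gives $u(x)\geq U(x)\geq c\int_{B_{1/2}(x)}\tilde f\geq 0$. So~\eqref{main} yields
\[
\frac 1{t^2}\int_{B_{2t}\setminus B_{R+1}}u\leq C_0\,.
\]
By Fubini's theorem $\mu(t)$ is bounded, against the assumption.

\step{2}{The case of Theorem~\ref{B}(ii).}
Take $\psi=\eta\sqrt\Gamma$. Then $\Delta(\psi^2)$ has compact support, and $Z(\psi)$ is bounded because $\nabla\log\psi\to 0$. By Lemma~\ref{lem:cut}, in case~(a) or~(c), and by~\eqref{Dpos},
\[
\int\eta^2\,\Gamma\,\langle w\rangle\leq\int\psi^2D<\infty\,.
\]
By~\eqref{cov}, $w\,\Gamma$ is then summable near infinity, against the assumption.

\step{3}{The case of Theorem~\ref{B}(iii).}
For $|x|>R_0+2$, inequality~\eqref{bad} gives $r^n>\langle h\rangle^{-1/p}\geq 1-\langle h-1\rangle/p$. We insert this in~\eqref{lap} and use $|\nabla r|\leq 2\langle d\rangle\leq 4\eps$, to get
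\begin{equation}\label{linear}
p\,\Delta U\geq\langle g\rangle-C\eps\langle d\rangle\,.
\end{equation}
For $0<\sigma<1$ let
\begin{align*}
\varphi(x)=\big(e^{-\eps|x|}+\sigma e^{\eps|x|}\big)^{-1}\,, && S=\int_{\R^n}\varphi(x)\,\bar d(|x|)\,dx<\infty\,.
\end{align*}
We have $|\nabla\varphi|\leq\eps\varphi$, and $|\Delta\varphi|\leq n\eps\varphi$ for $|x|\geq 1$. In particular, $\varphi=(1+O(\eps))\varphi(x)$ in $B_2(x)$. Since $|g|\leq d$, applying~\eqref{cov} to $\varphi d$ and to the positive and negative parts of $\varphi g$, and using Fubini's theorem for $a$, we find
\begin{align*}
\int\varphi\,\big(\langle d\rangle+a\big)\leq CS\,, && \int\varphi\,\langle g\rangle\geq\int\varphi(x)\,\bar g(|x|)\,dx-C\eps S\geq(\kappa-C\eps)S\,.
\end{align*}
Now multiply~\eqref{linear} by $\eta\varphi$ and integrate by parts. This is allowed because $U$, $\nabla U$ and $\Delta U$ are bounded and $\varphi$ decays exponentially. Recalling that $|U|\leq Ca$, we obtain
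\[
(\kappa-C\eps)S\leq C_0+p\int U\,\Delta(\eta\varphi)\leq C_0+C\eps S\,.
\]
If $\eps$ is small compared with $\kappa$, then $S$ is bounded independently of $\sigma$. Letting $\sigma\to 0$ gives $\int e^{\eps|x|}\,\bar d(|x|)\,dx<\infty$, against the assumption.
\end{proof}

\section{Counterexamples}\label{sec:counter}

To show that a volume is not good we must exclude all distant sets, and not only balls. For regular densities the next lemma reduces the first task to the second. It relies on the theorem of Fusco and Julin~\cite[Theorem~1.1]{FJ}: for every set $F$ of finite perimeter and positive finite measure there is a ball $B=B_\rho(x)$, with $|B|=|F|$, such that
\begin{equation}\label{FJ}
\frac{|F\triangle B|^2}{\rho^{n+1}}+\int_{\partial^*F}(1-X\cdot\nu_F)\,d\H^{n-1}\leq C(n)\big(P(F)-P(B)\big)\,,
\end{equation}
where $X(y)=(y-x)/|y-x|$. Yu~\cite{Yu} uses this inequality in a similar way for large regions in asymptotically flat manifolds, together with a tensorial version of formula~\eqref{green} below.

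\begin{lem}\label{lem:balls}
Let $f$ and $h=h(x)$ be $C^1$ outside a ball, with gradients tending to $0$ at infinity. Given $\rho_0>0$, set
\begin{align*}
\Theta(x,\rho)=\fint_{\partial B_\rho(x)}h-\Big(\fint_{B_\rho(x)}f\Big)^p\,, && \beta(x)=\sup_{B_{3\rho_0}(x)}\big(|\nabla f|+|\nabla h|\big)\,.
\end{align*}
If $m=\omega_n\rho_0^n$ is good, there are sequences $|x_j|\to\infty$ and $\rho_j\to\rho_0$ such that $\Theta(x_j,\rho_j)\leq C\beta(x_j)^2$, with $C=C(n,\rho_0)$.
\end{lem}
\begin{proof}
Take $F_j\subseteq\R^n\setminus B_j$ with $|F_j|_f=m$ and $P_h(F_j)\leq I(m)$, and drop the index $j$. Then $|F|\to m$ and $\sigma:=P(F)-I(|F|)\to 0$. The ball $B=B_\rho(x)$ of~\eqref{FJ} satisfies $|F\triangle B|\leq C\sqrt\sigma$, so $\rho\to\rho_0$ and $|x|\to\infty$. By the divergence theorem,
\[
\int_{\partial^*F}(1-X\cdot\nu_F)=\sigma+(n-1)\int_{F\triangle B}\Big|\frac 1{|y-x|}-\frac 1\rho\Big|\,dy\,,
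\]
hence~\eqref{FJ} also gives $|F\setminus B_{2\rho}(x)|\leq C\sigma$.

Let $k=h-h(x)$ and $\beta=\beta(x)$. The function $|\dive(kX)|+|f-f(x)|$ is at most $C\beta$ in $B_{2\rho}(x)$, and it is uniformly $o(1)$ in $F\setminus B_{2\rho}(x)$. Moreover $k=o(1)$ on $\partial^*F$. Therefore
\begin{gather*}
\int_{\partial^*F}k\geq\int_F\dive(kX)-o(1)\sigma\geq\int_{\partial B}k-C\beta\sqrt\sigma-o(1)\sigma\,,\\
\big||F|_f-|B|_f\big|\leq C\beta\sqrt\sigma+o(1)\sigma\,.
\end{gather*}
Since $P_h(F)=h(x)(P(B)+\sigma)+\int_{\partial^*F}k$, for large $j$ we conclude that
\[
0\geq P_h(F)-I(|F|_f)\geq P_h(B)-I(|B|_f)+\frac\sigma 2-C\beta\sqrt\sigma\geq n\omega_n\rho^{n-1}\Theta(x,\rho)-C\beta^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{lem:converse}, in each case we only need a volume $m=\omega_n\rho_0^n$ which is not good. We write $b$ also for $b(|x|)$.

\step{1}{Case (ii).}
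We follow the scheme of~\cite[Section~4]{PS}, comparing $P_b$ with $|\cdot|_b$. There is $\lambda>0$ such that, near infinity, $-\dive(b\,x/|x|)\geq\lambda b$ and $h\geq 1+\alpha b/2$. Let $F$ be a distant set of finite perimeter with $|F|_f=m$. The divergence theorem gives $P_b(F)\geq\lambda|F|_b$. Since $|F|<m$, we also have $P(F)\geq I(|F|)>n|F|/\rho_0$. So, if $\rho_0\geq 2n/(\alpha\lambda)$,
\[
P_h(F)>\frac n{\rho_0}\,|F|+\frac{\alpha\lambda}2\,|F|_b\geq\frac n{\rho_0}\,|F|_f=I(m)\,.
\]

\step{2}{Cases (i) and (iii).}
Here $|b'|\leq\lambda|b|$ near infinity for some $\lambda$, so $\beta=O(|b|)$ and
\[
\Theta(x,\rho)=\alpha\fint_{\partial B_\rho(x)}b-p\fint_{B_\rho(x)}b+O(b^2)\,.
\]
In case~(i) this gives $\Theta\geq(pe^{-\lambda\rho}-\alpha e^{\lambda\rho}-o(1))|b|$, and in case~(iii) it gives $\Theta=(\alpha-p+o(1))\,b$. By Lemma~\ref{lem:balls}, small volumes are not good in the first case, and no volume is good in the second.

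\step{3}{Cases (iv) and (v).}
Let $G(z)=(1-|z|^2)_+/(2n\omega_n)$, whose integral is $1/(n(n+2))$. Green's formula gives
\begin{equation}\label{green}
\fint_{\partial B_\rho(x)}f-\fint_{B_\rho(x)}f=\rho^2\int G(z)\,\Delta f(x+\rho z)\,dz\,.
\end{equation}
Writing $h=f^p-w$ and expanding $t\mapsto t^p$ at $f(x)$, we obtain
\begin{equation}\label{theta}
\Theta(x,\rho)=p\,f(x)^{p-1}\rho^2\int G(z)\,\Delta f(x+\rho z)\,dz-\fint_{\partial B_\rho(x)}w+O(\beta^2)\,.
\end{equation}
In both cases $w=0$. In case~(iv),
\begin{align*}
\Delta f=\frac{2n-3}4\,|x|^{-n-1/2}\,, && \beta^2=O(|x|^{2-2n})=o(\Delta f)\,,
\end{align*}
because $n\geq 3$. In case~(v), $\Delta f=\sum_j2^{-j}\gamma_j^2|x|^{-\gamma_j-2}$, and the Cauchy--Schwarz inequality gives $|\nabla f|^2\leq b\,\Delta f$. In both cases $\Delta f(y)/\Delta f(x)\to 1$ as $|x|\to\infty$ with $|y-x|$ bounded. Hence $\Theta/\beta^2\to+\infty$, and by Lemma~\ref{lem:balls} no volume is good.
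\end{proof}

\begin{rem}
Formula~\eqref{theta}, together with Lemmas~\ref{lem:balls} and~\ref{lem:converse}, gives three more examples of non-existence.

First, the constant $C=n/(n-1)$ is not admissible in~\eqref{PSbelow} or in~\eqref{PSabove}, in any dimension. So the critical case has to be formulated with $f^p$, and not with its linearisation. Indeed, for $f=1\pm 1/|x|$ and $h=1\pm p/|x|$ one finds $\Theta=\frac p{2n}|x|^{-2}+O(|x|^{-3})$ and $\beta^2=O(|x|^{-4})$, so no volume is good.

Second, for $n\geq 3$ the condition $\kappa_jL_j^2\to\infty$ in Theorem~\ref{B}(i) cannot be replaced by a fixed lower bound, even if $L_j\to\infty$. Take $f=1-|x|^{-1/2}$ and $w=\kappa|x|^{-2}\tilde f$, with any $\kappa>0$. On the ball of centre $x$ and radius $L=|x|/2$ we have $w\geq\kappa\tilde f/(9L^2)$. However, $\Delta f=\frac{2n-5}4|x|^{-5/2}$ and $\beta^2=O(|x|^{-3})$, so large volumes are not good.

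Third, the weight $\Gamma$ in Theorem~\ref{B}(ii) cannot be multiplied by $(\log|x|)^\gamma$ for any $\gamma>0$. Take $f=1+(\log|x|)^{-\gamma}$ if $n=2$, and $f=1-(\log|x|)^{-\gamma}$ if $n\geq 3$, and let $w=\Delta f$. Near infinity $w\,\Gamma$ is positive and comparable to $|x|^{-n}(\log|x|)^{-1-\gamma}$. Since $\beta^2=o(\Delta f)$, again large volumes are not good.
\end{rem}

\end{document}
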